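# Distribution-free nonlinear shrinkage estimation of large-dimensional covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear shrinkage keeps the eigenvectors $u_i$ of the sample covariance matrix and tries to replace each eigenvalue by the true variance $u_i'\Sigma u_i$. The standard formulas rest on the Marčenko–Pastur equation, which fails for multivariate $t$ data, for mixtures and under heteroskedasticity. We show that, once such data are admitted, no rule based on the sample eigenvalues alone can succeed. We then give a closed-form rule that does. It reweights each observation by its leverage at a complex spectral parameter. We prove a finite-sample error bound assuming only that the observations are independent and that their linear combinations have bounded kurtosis. The dependence between variables is otherwise arbitrary, and so is $\Sigma$. The resulting estimator is asymptotically equivalent to the finite-sample optimal one whenever $p/n$ is bounded and the nonzero sample eigenvalues do not pile up at zero.

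*Key words and phrases.* Large-dimensional asymptotics, leverage, nonlinear shrinkage, rotation equivariance.

## 1. Introduction

When the number of variables $p$ is comparable to the number of observations $n$, the sample covariance matrix $S$ is an unreliable estimator of the population covariance matrix $\Sigma$. If nothing is known about the structure of $\Sigma$, a standard remedy is to keep the eigenvectors $u_i$ of $S$ and to modify its eigenvalues $\lambda_i$ [Stein (1986)]. Under the Frobenius norm, the best replacement for $\lambda_i$ is $d_i^*=u_i'\Sigma u_i$, the out-of-sample variance of the $i$th principal component. The problem is to estimate these numbers.

Ledoit and Péché (2011) found an asymptotic formula for them, and Ledoit and Wolf (2012) turned it into an estimator. Later work covered $p>n$ and removed the need for numerical optimization [Ledoit and Wolf (2015, 2020); Bun, Bouchaud and Potters (2017)]. Approximations of the individual $d_i^*$ were established by Ding, Li and Yang (2024) and, with rates, by Lin and Pan (2024); see also Nykyforchyn (2026). The theorems in this literature take an observation to be $\Sigma^{1/2}$ times a vector with independent coordinates, and they restrict the spectrum of $\Sigma$.

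Independence of the coordinates serves to deliver the equation of Marčenko and Pastur (1967). For that purpose it can be weakened to concentration of quadratic forms [Fan et al. (2026); Ma and Misiakiewicz (2026)]. But this still forces all observations to have nearly the same Mahalanobis length. For elliptical distributions the equation is false in general [El Karoui (2009)]. Asset returns with a common volatility factor, or a sample drawn from several subpopulations, thus fall outside the theory.

One response is to adopt another specific model, as Hediger, Näf and Wolf (2023) do for elliptical data. Another is cross-validation. Sample splitting estimates the variances along the eigenvectors of a subsample. Its comparison with the full-sample optimum in Lam (2016) again uses the Ledoit–Péché limit, and the analysis of Lamrani, Collins and Bouchaud (2025) assumes rotation-invariant noise. Leaving out one observation at a time is considered in Remark 5.2 of Ledoit and Wolf (2012). Bartz (2016) finds that this performs badly, since one deletion can change an eigenvector completely, and leaves the theory open.

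This paper estimates the full-sample quantities $d_i^*$ without a model. For observations $y_1,\dots,y_n$ and a bandwidth $h>0$, the estimator is

$$
\widehat d_i\equiv\frac1n\sum_{k=1}^n\frac{(u_i'y_k)^2}{|1-\ell_k(\lambda_ie^{\mathrm ih})|^2},
\qquad\text{where }\ \ell_k(z)\equiv\frac1n\,y_k'(S-zI)^{-1}y_k. \tag{1.1}
$$

Our main result bounds its error, at a polynomial rate, for all independent observations whose linear combinations have bounded kurtosis. No limiting spectral distribution has to exist. The matrix $\Sigma$ may be singular or have any number of diverging eigenvalues. In this generality $d_i^*$ need not even be close to a smooth function of $\lambda_i$.

Section 2 states the assumptions. Section 3 shows what cannot be achieved. Section 4 motivates (1.1) and gives the main theorem. Section 5 builds the estimator of $\Sigma$, and Section 6 concludes. The proofs are in the supplement that follows the conclusion.

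## 2. Large-dimensional framework

### 2.1. Basic assumptions

Let $S\equiv n^{-1}\sum_ky_ky_k'$ and $\Sigma\equiv\mathbb ES\neq0$. For centered and identically distributed data, $\Sigma$ is the covariance matrix. Two assumptions are in force throughout.

**(A1)** The random vectors $y_1,\dots,y_n\in\mathbb R^p$ are independent.

**(A2)** For some $\kappa\ge1$, all $k$ and all $v\in\mathbb R^p$, $\ \mathbb E(v'y_k)^4\le\kappa\,(v'\Sigma v)^2$.

Assumption (A2) holds with $\kappa$ independent of $p$ for centered independent coordinates of bounded kurtosis, for centered log-concave vectors, and for multivariate $t$ vectors with more than four degrees of freedom. It is preserved by linear maps. Mixing finitely many such laws divides $\kappa$ by at most the smallest mixing weight. The observations need not be identically distributed.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and unnormalized Frobenius norms. The transpose of $B$ is $B'$ and its conjugate transpose is $B^\dagger$. The eigenvalues of $\Sigma$ are $\tau_1,\dots,\tau_p$.

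### 2.2. Finite-sample optimal estimator

Let $\lambda_1\le\dots\le\lambda_p$ be the eigenvalues of $S$, with any measurable choice of orthonormal eigenvectors $u_i$. Consider the estimators $\widehat\Sigma=\sum_id_iu_iu_i'$ that use a common value $d_i$ on the null space of $S$. Define

$$
d_i^*\equiv u_i'\Sigma u_i\quad\text{if }\lambda_i>0,\qquad\qquad S^*\equiv\sum_{i=1}^pd_i^*u_iu_i',
$$

where, for $\lambda_i=0$, $d_i^*$ is the average of $u_j'\Sigma u_j$ over the null eigenvectors. Every estimator in the class satisfies

$$
\|\widehat\Sigma-\Sigma\|_F^2=\|S^*-\Sigma\|_F^2+\|\widehat\Sigma-S^*\|_F^2. \tag{2.1}
$$

So $S^*$ is the best member of the class in every sample, and the last term is the excess loss.

## 3. Limits of eigenvalue-based shrinkage

Linear shrinkage toward a fixed weight, Stein's estimator, and the implementations of the Ledoit–Péché formula all compute the new eigenvalues from the old ones. This is not enough under (A1)–(A2).

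**Proposition 3.1.** *Let $p<n$ and $\widehat\Sigma=\sum_i\varphi_i(\lambda_1,\dots,\lambda_p)u_iu_i'$, with arbitrary measurable functions $\varphi_i$. There is a centered distribution with $\kappa\le4$ and $\frac12I\preceq\Sigma\preceq\frac32I$ such that, for i.i.d. observations,*

$$
\mathbb E\min\{1,\ p^{-1}\|\widehat\Sigma-S^*\|_F^2\}\ge\frac1{288}\Big(\frac pn\Big)^2 .
$$

Smoothing across neighboring eigenvalues does not help either. Let half of the observations be $N(0,2\sigma_1^2I)$ on the first $p/2$ coordinates, and the other half $N(0,2\sigma_2^2I)$ on the remaining ones. Each $u_i$ lies in one of the two blocks, so $d_i^*$ equals $\sigma_1^2$ or $\sigma_2^2$. Where the spectra of the blocks overlap, $d_i^*$ keeps jumping between these two values.

Some condition such as (A2) is needed by every estimator.

**Proposition 3.2.** *Let $p=n\ge4$ be even and let $\widehat\Sigma$ be any estimator. There is a centered distribution with $\kappa\le6n$ and $\frac12I\preceq\Sigma\preceq\frac32I$ such that, for i.i.d. observations, $p^{-1}\mathbb E\|\widehat\Sigma-S^*\|_F^2\ge1/100$.*

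## 4. Estimation of $d_i^*$

### 4.1. Leverages at a complex argument

For $\operatorname{Im}z>0$, let $G\equiv(S-zI)^{-1}$, and let $G_k$ be the same matrix with the term $y_ky_k'/n$ removed from $S$. The Sherman–Morrison formula gives $Gy_k=(1-\ell_k)G_ky_k$ and $\ell_k\ne1$. Therefore

$$
D(z)\equiv G\Big(\Sigma-\frac1n\sum_k\frac{y_ky_k'}{|1-\ell_k(z)|^2}\Big)G^\dagger
=G\Sigma G^\dagger-\frac1n\sum_kG_ky_ky_k'G_k^\dagger. \tag{4.1}
$$

The right-hand side is the error of a leave-one-out estimate of the matrix $G\Sigma G^\dagger$. At $z=\lambda_ie^{\mathrm ih}$, its $i$th diagonal entry in the sample eigenbasis is $(d_i^*-\widehat d_i)/|\lambda_i-z|^2$. Thus we cross-validate the resolvent, which is stable under deletions, and read off a statement about the eigenvectors, which are not.

**Remark 4.1.** The average leverage is $(p/n)\{1+zm_n(z)\}$, where $m_n(z)\equiv p^{-1}\operatorname{Tr}G$. Substituting it for every $\ell_k$ in (1.1) gives

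$$
\frac{\lambda_i}{|1-p/n-(p/n)\,z\,m_n(z)|^2},\qquad z=\lambda_ie^{\mathrm ih},
$$

an empirical version of the Ledoit–Péché formula. That formula therefore relates to (1.1) as generalized cross-validation [Craven and Wahba (1979)] relates to exact leave-one-out cross-validation [Allen (1974)]. Lu, Goodhill and Hu (2026) point out the same distinction for spectral filters in regression with elliptical designs.

### 4.2. Consistency result

**Theorem 4.1.** *There is an absolute constant $C_0$ with the following property. Assume (A1)–(A2), let $t>0$, and put*

$$
\Lambda\equiv\kappa\Big(2+\frac pn+\frac{\operatorname{Tr}\Sigma}{nt}\Big).
$$

*If $0<h\le1/8$ and $nh^{20}\ge\Lambda^{C_0}$, then*

$$
\mathbb E\sum_{i:\ t\le\lambda_i\le2t}(\widehat d_i-d_i^*)^2\ \le\ \Lambda^{C_0}\,h^{1/10}\sum_{j=1}^p\min(\tau_j,t)^2 .
$$

The errors are squared before they are summed. The theorem thus concerns the individual $d_i^*$, and not only their local averages. It covers the two-block example of Section 3.

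**Remark 4.2 (Method of proof).** Bounding eigenvector overlaps by a trace with two resolvents is a device of Cipolloni, Erdős and Schröder (2021), also used by Lin and Pan (2024). We evaluate that trace by a second-moment calculation for leave-one-out errors, in the tradition of Devroye and Wagner (1979). Stability alone gives a bound that does not tend to zero. However, the leading cross term is analytic in $z$, apart from certain weights, and it cancels upon integration along the spectrum if these weights vary slowly.

To show that they do, we view the mean resolvent as the solution of a perturbed Dyson equation, as in Haagerup and Thorbjørnsen (2005). We exploit the imaginary part of this equation, as in Ajanki, Erdős and Krüger (2019). Their regularity theory requires a flatness condition that is not available here. Lemma S.5 takes its place.

## 5. Estimation of $\Sigma$

### 5.1. Construction of the estimator

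Formula (1.1) is not defined on the null space, and Theorem 4.1 weakens as $t\to0$. We therefore pool the very small eigenvalues. Let

$$
\lambda_{\rm cut}\equiv\frac{\operatorname{Tr}S}{p\log n},\qquad
\mathcal I\equiv\{i:\lambda_i>\lambda_{\rm cut}\},\qquad
\widehat d_0\equiv\frac{(\operatorname{Tr}S-\sum_{i\in\mathcal I}\widehat d_i)_+}{\max(p-|\mathcal I|,\ h^{1/22}p)},
$$

and define

$$
\widehat S\equiv\sum_{i\in\mathcal I}\widehat d_i\,u_iu_i'+\widehat d_0\sum_{i\notin\mathcal I}u_iu_i'.
$$

The estimator is positive semidefinite and scale-equivariant. It is rotation-equivariant when the eigenvalues above the cutoff are simple. Since $\ell_k(z)=n^{-1}\sum_j(u_j'y_k)^2/(\lambda_j-z)$, all leverages follow from one singular value decomposition and one matrix product.

### 5.2. Consistency results

Now $p$, $\Sigma$ and the laws of the observations may depend on $n$ in any way. Let $\pi_n$ be the fraction of sample eigenvalues in $(0,\lambda_{\rm cut}]$. This quantity is observable.

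**Theorem 5.1.** *Assume (A1)–(A2), with $\kappa$ and $p/n$ bounded. Let $h=n^{-\alpha}$ for a fixed $\alpha\in(0,1/20)$. Then:*

*(i) For $\gamma\in\{0,1,2\}$, with the convention $\operatorname{Tr}\Sigma^0=p$,*

$$
\sum_{i\in\mathcal I}\frac{(\widehat d_i-d_i^*)^2}{\lambda_i^\gamma}=O_P(h^{1/11})\operatorname{Tr}\Sigma^{2-\gamma}.
$$

*(ii) $\ \|\widehat S-S^*\|_F^2=O_P(1)\,(h^{1/22}+\pi_n)\,\|\Sigma\|_F^2$.*

The case $\gamma=2$ says that the shrinkage factors $d_i^*/\lambda_i$ are estimated consistently in mean square over $i$. This remains informative in factor models, where a few eigenvalues dominate the Frobenius norm.

The following nondegeneracy condition makes $\pi_n$ vanish.

**(A3)** For every $\delta>0$ there is $s>0$ such that $\mathbb P(|\Pi y_k|^2<s\operatorname{Tr}\Sigma)\le\delta$ for all large $n$, all $k$, and all orthogonal projections $\Pi$ of rank at least $\delta p$.

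It holds if the variables $v'y_k/(p^{-1}\operatorname{Tr}\Sigma)^{1/2}$, $|v|=1$, have uniformly bounded densities. It also holds in the independent-coordinates model with bounded fourth moments, provided $\min_j\tau_j$ is at least a fixed multiple of $p^{-1}\operatorname{Tr}\Sigma$.

**Corollary 5.1.** *In the setting of Theorem 5.1, assume (A3) and $p/n\to c\in(0,\infty)$. Then $\pi_n\to0$ in probability, and*

$$
\|\widehat S-\Sigma\|_F^2=\|S^*-\Sigma\|_F^2+o_P(1)\,\|\Sigma\|_F^2 .
$$

The value $c=1$ is included. By (2.1), no estimator in the class of Section 2.2 is asymptotically better, even one constructed with knowledge of the distribution of the data.

## 6. Conclusion

Optimal nonlinear shrinkage does not depend on the Marčenko–Pastur equation. Without that equation the sample eigenvalues no longer determine the optimal shrinkage, and the individual leverages supply the missing information.

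The results have limits. The exponents are small and surely not optimal, so the theory gives no practical guidance on the bandwidth, and we report no simulations. Optimality is relative to estimators that keep the sample eigenvectors; for non-Gaussian data, other eigenvectors can be better. Serially dependent data and direct estimation of the precision matrix are not treated.

## Supplement: Mathematical proofs

Sections S.1–S.5 prove Theorem 4.1. We use the Efron–Stein and bounded differences inequalities, symmetrization and the contraction principle in their standard forms; see Boucheron, Lugosi and Massart (2013).

### S.1. Preliminaries

By scaling, take $t=1$. The letter $C$ denotes absolute constants. In Sections S.1–S.5, $X\lesssim Y$ means $X\le\Lambda^CY$, and $O(Y)$ is a quantity of modulus $\lesssim Y$. Since $\Lambda\ge2$, numerical constants are absorbed. None of these exponents depends on $C_0$, which is chosen large at the end. Note that $p\lesssim n$. For a scalar random variable, $\|X\|_q\equiv(\mathbb E|X|^q)^{1/q}$.

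Put $a_k\equiv y_k/\sqrt n$ and $\Sigma_k\equiv\mathbb Ey_ky_k'\preceq\sqrt\kappa\,\Sigma$. Let $y$ be an independent draw from the average of the laws of the $y_k$, and let $a\equiv y/\sqrt n$. Then $\mathbb Eyy'=\Sigma$, and $y$ satisfies (A2).

For a complex matrix $B$, $|By_k|^2$ is a sum of squares of real linear forms. Minkowski's inequality and (A2) give

$$
\mathbb E|By_k|^4\le\kappa\|B\Sigma^{1/2}\|_F^4,\qquad
\mathbb E|y_k'By_l|^4\le\kappa^2\|\Sigma^{1/2}B\Sigma^{1/2}\|_F^4\quad(k\ne l). \tag{S.1}
$$

If $P\succeq0$ and $|v^\dagger Bw|^2\le K^2(v^\dagger Pv)(w^\dagger Pw)$ for all $v,w$, then $B=P^{1/2}B_0P^{1/2}$ with $\|B_0\|\le K$. Hence, by Hölder's inequality, for any complex function $\phi$,

$$
\mathbb E[\phi(y)yy']=\Sigma^{1/2}B_0\Sigma^{1/2}\quad\text{with }\|B_0\|\le\sqrt\kappa\,\|\phi(y)\|_2, \tag{S.2}
$$

and likewise for $y_k$.

Define

$$
\Gamma\equiv(\Sigma+I)^{1/2},\qquad r\equiv\|\Gamma^{-1}\Sigma\Gamma^{-1}\|_F^2\le\sum_j\min(\tau_j,1)^2\le p,\qquad\nu_k\equiv|\Gamma^{-1}a_k|^2 .
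$$

By (S.1) and Hölder's inequality for Schatten norms,

$$
\mathbb E\nu_k^2\le\kappa pr/n^2\lesssim r/n\lesssim1,\qquad
\|\Sigma^{1/2}B\Sigma^{1/2}\|_F\le\sqrt r\,\|\Gamma B\Gamma\|. \tag{S.3}
$$

For a set $K$ of at most two indices, let

$$
S_K\equiv\sum_{k\notin K}a_ka_k',\qquad G_K\equiv(S_K-zI)^{-1},\qquad L_K\equiv1+\|\Gamma(S_K+I)^{-1}\Gamma\| .
$$

The subscript is dropped when $K$ is empty. The variable $L_K$ increases with $K$ and is independent of the omitted observations. The next lemma uses a truncation argument of the kind found in Koltchinskii and Mendelson (2015).

**Lemma S.1.** *Let $n\ge8\kappa$. With probability at least $1-e^{-n/(32\kappa^2)}$,*

$$
\Sigma\preceq4S_K+1024\,\kappa\,n^{-1}(\operatorname{Tr}\Sigma)\,I .
$$

*Consequently, $\mathbb EL_K^j\lesssim1$ for every fixed $j$.*

*Proof.* The function $\psi(x)\equiv\min(x^2,\kappa)$ is $2\sqrt\kappa$-Lipschitz and satisfies $\psi(x)\ge x^2-x^4/(4\kappa)$. If $v'\Sigma v=1$, then

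$$
\frac1n\sum_{k\notin K}\mathbb E\psi(v'y_k)\ge\frac34-\frac{2\kappa}n\ge\frac12 .
$$

Let $R_0^{-2}\equiv1024\kappa\operatorname{Tr}\Sigma/n$ and

$$
\Delta\equiv\sup_{|v|\le R_0}\frac1n\sum_{k\notin K}\{\mathbb E\psi(v'y_k)-\psi(v'y_k)\}.
$$

Symmetrization and contraction give $\mathbb E\Delta\le4\sqrt\kappa R_0(\operatorname{Tr}\Sigma/n)^{1/2}=1/8$. By bounded differences, $\mathbb P(\Delta>1/4)\le e^{-n/(32\kappa^2)}$.

If $\Delta\le1/4$ and $v'\Sigma v=1$, then either $v'S_Kv\ge1/4$ or $|v|>R_0$. This proves the first claim. On this event $L_K\le C\Lambda$, while always $L_K\le2+\operatorname{Tr}\Sigma\le n\Lambda$. The moment bound follows from $n^je^{-n/(32\kappa^2)}\le C_j\kappa^{2j}$. ∎

Below, powers of $L_K$ are handled by integrating first over the omitted observations and then applying Lemma S.1.

For $\lambda\ge0$ and $z=|z|e^{\mathrm i\vartheta}$,

$$
|\lambda-z|^2=(\lambda-|z|)^2\cos^2(\vartheta/2)+(\lambda+|z|)^2\sin^2(\vartheta/2). \tag{S.4}
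$$

Let $\mathcal Z\equiv\{e^{s+\mathrm i\vartheta}:|s|\le2,\ h/2\le\vartheta\le2h\}$ and $z_s\equiv e^{s+\mathrm ih}$. On $\mathcal Z$ we have $|\lambda-z|\ge h(1+\lambda)/C$, so

$$
\|\Gamma G_K\Gamma\|\le CL_K/h . \tag{S.5}
$$

Suppose $q(z)=\int(\lambda-z)^{-1}d\mu(\lambda)$ for a finite measure $\mu$ on $[0,\infty)$. Then $\operatorname{Im}(zq)\ge0$ and $|\partial_zq|\le\operatorname{Im}q/\operatorname{Im}z$. Therefore

$$
|1+q|\ge\sin\vartheta,\qquad|z\,\partial_zq|\le\operatorname{Im}q/\sin\vartheta . \tag{S.6}
$$

This applies to $q_k\equiv a_k'G_ka_k$. With $b_k\equiv1/(1+q_k)$, the Sherman–Morrison formula reads

$$
G=G_k-b_kG_ka_ka_k'G_k,\qquad Ga_k=b_kG_ka_k,\qquad1-\ell_k=b_k . \tag{S.7}
$$

On $\mathcal Z$ it follows that $\|\Gamma(G-G_k)\Gamma\|_F\le Ch^{-3}L_k^2\nu_k$. Hence, for any $j$,

$$
\mathbb E\|\Gamma(G-G_k)\Gamma\|_F^2\lesssim\frac r{nh^6},\qquad
\mathbb E\|G\Sigma_jG^\dagger-G_k\Sigma_jG_k^\dagger\|_F^2\lesssim\frac r{nh^8}. \tag{S.8}
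$$

The same bounds hold for the pair $(G_k,G_{kl})$ in place of $(G,G_k)$.

Finally, let $G^\circ\equiv\mathbb EG$, and define the following functions of $z$ and $y$:

$$
q^\circ\equiv a'G^\circ a,\qquad b^\circ\equiv1/(1+q^\circ).
$$

The bounds (S.6) apply to $q^\circ$ as well.

**Lemma S.2.** *For $z\in\mathcal Z$ and nonrandom $v,w\in\mathbb C^p$,*

$$
\|v'(G_K-G^\circ)w\|_2\lesssim h^{-3}n^{-1/2}\,|\Gamma^{-1}v|\,|\Gamma^{-1}w|,\qquad
\|\operatorname{Tr}G-\operatorname{Tr}G^\circ\|_2\le C\sqrt n/h .
$$

*In particular, $\|a_k'G_Ka_k-q^\circ(y_k)\|_2\lesssim h^{-3}n^{-1/2}$ for $k\in K$.*

*Proof.* By (S.1) and (S.5)–(S.7),

$$
\|v'(G-G_k)w\|_2\le Ch^{-1}\|v'G_ka_k\|_4\,\|w'G_ka_k\|_4\lesssim h^{-3}n^{-1}|\Gamma^{-1}v|\,|\Gamma^{-1}w| ,
$$

and likewise for $G_k-G_{kl}$. Also, $|\operatorname{Tr}(G-G_k)|=|b_k\,\partial_zq_k|\le C/h$. The Efron–Stein inequality gives both bounds. For the last claim, condition on $y_k$ and use (S.3). ∎

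### S.2. An equation for the mean resolvent

Let $\zeta\equiv\sqrt z$ lie in the first quadrant, and let $\eta\equiv\operatorname{Im}\zeta$. On $\mathcal Z$, $\eta$ is of order $h$ and $|\zeta|$ is of order one. A dot denotes $\partial/\partial\zeta$. Define

$$
M\equiv\zeta G^\circ,\qquad g\equiv a'Ma=\zeta q^\circ,\qquad m\equiv-\frac1{\zeta+g}=-\frac{b^\circ}\zeta,\qquad N\equiv I+\mathbb E[|m|^2yy'] .
$$

The matrix $M$ is complex symmetric. Its imaginary part $J\equiv\operatorname{Im}M$ is positive definite, because $\operatorname{Im}\{\zeta/(\lambda-\zeta^2)\}=\eta(\lambda+|z|)/|\lambda-z|^2$. So $M$ is invertible, and we can define a symmetric matrix $\mathcal E$, analytic in $\zeta$, by

$$
W\equiv-M^{-1}=\zeta I+\mathbb E[m\,yy']+\mathcal E . \tag{S.9}
$$

**Lemma S.3.** *If $C_0$ is large enough, then at $z=z_s$, $|s|\le1$,*

$$
\|N^{-1/2}\mathcal EN^{-1/2}\|\le\eta/2,\qquad\|N^{-1/2}\dot{\mathcal E}N^{-1/2}\|\le1,\qquad|\operatorname{Tr}\mathcal EM|\le p .
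$$

*Proof.* Let $z\in\mathcal Z$ and $B\equiv\mathbb E[b^\circ yy']-zI$. By (S.7),

$$
I+zG^\circ=\mathbb E[SG]=\frac1n\sum_k\mathbb E[b_ky_ky_k'G_k].
$$

Therefore $R\equiv BG^\circ-I$ equals

$$
\frac1n\sum_k\Big\{\mathbb E\big[(b^\circ(y_k)-b_k)\,y_ky_k'G_k\big]+\mathbb E\big[b^\circ(y_k)y_ky_k'\big](G^\circ-\mathbb EG_k)\Big\}.
$$

By (S.6) and Lemma S.2, $\|b^\circ(y_k)-b_k\|_2\lesssim h^{-5}n^{-1/2}$. For unit vectors $v,w$, we have $\|v'\Gamma^{-1}y_k\|_4\lesssim1$ and $\|y_k'G_k\Gamma w\|_4\lesssim h^{-1}$. Lemma S.2 also gives $\|\Gamma(G^\circ-\mathbb EG_k)\Gamma\|\lesssim h^{-3}n^{-1/2}$. Hölder's inequality now yields

$$
\|\Gamma^{-1}R\Gamma\|\lesssim h^{-6}n^{-1/2}.
$$

For large $C_0$, this norm is at most $1/2$. Moreover, $\|\Gamma^{-1}B\Gamma^{-1}\|\le C/h$, and

$$
\Gamma^{-1}(G^\circ)^{-1}\Gamma^{-1}=(I+\Gamma^{-1}R\Gamma)^{-1}\,\Gamma^{-1}B\Gamma^{-1},\qquad\mathcal E=\zeta^{-1}\{B-(G^\circ)^{-1}\}.
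$$

Thus $\|\Gamma^{-1}\mathcal E\Gamma^{-1}\|\lesssim h^{-7}n^{-1/2}$ on $\mathcal Z$. Cauchy's estimate gives $\|\Gamma^{-1}\dot{\mathcal E}\Gamma^{-1}\|\lesssim h^{-8}n^{-1/2}$ at $z_s$.

It remains to compare $N$ with $\Gamma^2$. By (S.3) and (S.5), $\mathbb E|q^\circ|\lesssim h^{-1}$. So $|m|\gtrsim h$ outside an event of probability at most $1/(4\kappa)$. By (A2) and Cauchy–Schwarz, that event carries at most half of $\mathbb E(v'y)^2$, for every $v$. Hence $N\succeq\Lambda^{-C}h^2\Gamma^2$.

The three quantities in the lemma are therefore $\lesssim h^{-9}n^{-1/2}$, $\lesssim h^{-10}n^{-1/2}$ and $\lesssim ph^{-8}n^{-1/2}$, respectively. The claim follows from $nh^{20}\ge\Lambda^{C_0}$. ∎

### S.3. Regularity of the mean resolvent

In this section $z=z_s$ with $|s|\le1$. Let $\beta\equiv|m|^2\operatorname{Im}g\ge0$, so that $\operatorname{Im}m=\eta|m|^2+\beta$. Taking imaginary parts in (S.9) and using Lemma S.3 gives

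$$
V\equiv\operatorname{Im}W=V_0+\mathbb E[\beta yy'],\qquad V_0\equiv\eta N+\operatorname{Im}\mathcal E\succeq\tfrac12\eta N,\qquad J=MVM^\dagger . \tag{S.10}
$$

We have $\operatorname{Im}g=a'Ja>0$ unless $y=0$. Ratios with denominator $\operatorname{Im}g$ are set to zero in that case.

**Lemma S.4.** *We have*

$$
|\operatorname{Tr}G^\circ|\lesssim n,\qquad\operatorname{Tr}JN\lesssim n,\qquad\mathbb E|b^\circ|^2\lesssim h^{-1},\qquad\mathbb E(\operatorname{Im}q^\circ)^2\lesssim1 .
$$

*Proof.* Let a tilde refer to an independent copy $\tilde y$ of $y$. By (S.10), $\operatorname{Im}g\ge n\,\mathbb E_{\tilde y}[\tilde\beta\,|a'M\tilde a|^2]$. Also, $2|m\tilde m|\le\tilde\beta/\operatorname{Im}g+\beta/\operatorname{Im}\tilde g$ when $y,\tilde y\neq0$. With $P\equiv\mathbb E[|m|yy']$, symmetry gives

$$
\|P^{1/2}MP^{1/2}\|_F^2=n^2\,\mathbb E\big[|m\tilde m|\,|a'M\tilde a|^2\big]\le n^2\,\mathbb E\frac{\tilde\beta\,|a'M\tilde a|^2}{\operatorname{Im}g}\le n .
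$$

Since $\mathbb E[myy']=P^{1/2}B_0P^{1/2}$ with $\|B_0\|\le1$, the number $\xi\equiv\operatorname{Tr}(\mathbb E[myy']M)$ satisfies $|\xi|\le\sqrt{np}$. Equation (S.9) and the identity $mg=-1-\zeta m$ give

$$
\zeta\operatorname{Tr}M=-p-\xi-\operatorname{Tr}\mathcal EM,\qquad\xi=-n-n\zeta\,\mathbb Em .
$$

Hence $|\operatorname{Tr}M|\lesssim n$ and $\eta\,\mathbb E|m|^2+\mathbb E\beta=\operatorname{Im}\mathbb Em\lesssim1$. As $\operatorname{Tr}JN=\operatorname{Im}\operatorname{Tr}M+n\mathbb E\beta$, the first three claims follow.

For the last claim, $\Sigma\preceq L(S+I)$ implies

$$
\operatorname{Tr}(\Sigma\operatorname{Im}G)\le L\operatorname{Im}\{(z+1)\operatorname{Tr}G\}.
$$

The first claim and Lemma S.2 give $\|\operatorname{Tr}G\|_2\lesssim n$. Thus $\operatorname{Tr}(\Sigma\operatorname{Im}G^\circ)\lesssim n$. Now apply (S.1) with $B=(\operatorname{Im}G^\circ)^{1/2}$. ∎

The general bound (S.6) gives only $|b^\circ\partial_sq^\circ|\le C/h$. The next lemma gains a power of $h$, and is the central step.

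**Lemma S.5.** *We have $\|b^\circ\,\partial_sq^\circ\|_2\lesssim h^{-5/6}$.*

*Proof.* Let $\delta\equiv\dot g/\operatorname{Im}g$, which is bounded in $y$, and let $\omega\equiv m/\bar m$. Since $\dot m=m^2(1+\dot g)$, differentiating (S.9) gives

$$
\dot W=W_0+\mathbb E[\beta\omega\delta\,yy'],\qquad W_0\equiv I+\mathbb E[m^2yy']+\dot{\mathcal E},\qquad\dot M=M\dot WM .
$$

By Lemma S.3, $\|N^{-1/2}W_0N^{-1/2}\|\le2$, so that $W_0V_0^{-1}W_0^\dagger\preceq8N/\eta$. Put $T\equiv\dot WV^{-1}$ and

$$
e_1\equiv J^{1/2}(T-\omega\delta I)a,\qquad e_2\equiv J^{-1/2}(\dot M-\delta J)a .
$$

We first bound these two vectors and then recover $\dot g$ from them.

*Step 1.* Expanding the products and using the expressions for $V$ and $\dot W$ gives

$$
\begin{aligned}
&\mathbb E\big[\beta(T-\omega\delta I)yy'(T-\omega\delta I)^\dagger\big]+(TV_0-W_0)V_0^{-1}(TV_0-W_0)^\dagger\\
&\qquad=\mathbb E[\beta|\delta|^2yy']+W_0V_0^{-1}W_0^\dagger-\dot WV^{-1}\dot W^\dagger .
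\end{aligned}
$$

Take the trace against $J$ and drop the second term on the left:

$$
n\mathbb E\beta|e_1|^2\le n\mathbb E[\beta|\delta|^2\operatorname{Im}g]+\frac8\eta\operatorname{Tr}JN-\|J^{1/2}\dot WV^{-1/2}\|_F^2 . \tag{S.11}
$$

Next, $a'\dot Ma=\delta\operatorname{Im}g$ implies $|e_2|^2=|J^{-1/2}\dot Ma|^2-|\delta|^2\operatorname{Im}g$. As $\mathbb E[\beta yy']\preceq V$,

$$
n\mathbb E\beta|e_2|^2\le\|J^{-1/2}\dot MV^{1/2}\|_F^2-n\mathbb E[\beta|\delta|^2\operatorname{Im}g]. \tag{S.12}
$$

By (S.10), $Q\equiv J^{-1/2}MV^{1/2}$ is unitary, and

$$
J^{-1/2}\dot MV^{1/2}=Q\,(V^{-1/2}\dot WJ^{1/2})\,Q .
$$

The matrix in parentheses is the transpose of $J^{1/2}\dot WV^{-1/2}$. So the Frobenius norms in (S.11) and (S.12) are equal. Adding the two inequalities and using Lemma S.4,

$$
\mathbb E\beta(|e_1|^2+|e_2|^2)\le\frac8{n\eta}\operatorname{Tr}JN\lesssim h^{-1}. \tag{S.13}
$$

*Step 2.* Let $x\equiv J^{-1/2}Ma=QV^{-1/2}a$. Then $n\mathbb E\beta|x|^2=\operatorname{Tr}(V^{-1}\mathbb E[\beta yy'])\le p$. Since $M^\dagger J^{-1}M=V^{-1}$,

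$$
x'e_1=a'M\dot WV^{-1}a-\omega\delta g,\qquad x^\dagger e_2=a'V^{-1}\dot WMa-\delta\bar g .
$$

The first terms on the two right-hand sides agree by transposition. Using $\omega=(\bar\zeta+\bar g)/(\zeta+g)$ and $g=\zeta q^\circ$, we obtain

$$
x'e_1-x^\dagger e_2=\delta(\bar g-\omega g)=\delta\,\frac{\bar g\zeta-g\bar\zeta}{\zeta+g}=2\mathrm i\,|\zeta|^2\,\delta\,m\operatorname{Im}q^\circ .
$$

Multiply by $\beta$, note that $\beta|\delta|=|m|^2|\dot g|$, and apply Cauchy–Schwarz with (S.13). This yields

$$
\mathbb EY\lesssim h^{-1/2},\qquad\text{where }Y\equiv|b^\circ|^3\,|\dot g|\operatorname{Im}q^\circ . \tag{S.14}
$$

*Step 3.* We have $\dot g=q^\circ+2\partial_sq^\circ$ and $b^\circ q^\circ=1-b^\circ$. Together with (S.6), this gives

$$
h|b^\circ\partial_sq^\circ|\le C\Theta+h(1+|b^\circ|),\qquad\Theta\equiv\min\big(|b^\circ|\operatorname{Im}q^\circ,\ h|b^\circ\dot g|\big).
$$

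Since $\Theta^3\le hY\operatorname{Im}q^\circ$, Hölder's inequality, (S.14) and Lemma S.4 give

$$
\mathbb E\Theta^2\le h^{2/3}(\mathbb EY)^{2/3}\{\mathbb E(\operatorname{Im}q^\circ)^2\}^{1/3}\lesssim h^{1/3}.
$$

Lemma S.4 also gives $h^2\mathbb E(1+|b^\circ|)^2\lesssim h$. Hence $h\|b^\circ\partial_sq^\circ\|_2\lesssim h^{1/6}$. ∎

### S.4. The leave-one-out error

Define

$$
\Phi(q)\equiv\frac{\operatorname{Im}q}{1+q}=\frac{1-e^{-2\mathrm i\arg(1+q)}}{2\mathrm i},\qquad\phi_s(y)\equiv\Phi(q^\circ(z_s,y)),\qquad A_s\equiv\mathbb E[\phi_s(y)yy'] .
$$

Then $|\Phi|\le1$ and $|\Phi(q)-\Phi(\tilde q)|\le2|q-\tilde q|/|1+q|$. Moreover, $|\partial_s\phi_s|\le|b^\circ\partial_sq^\circ|\le C/h$, so $A_s$ is continuously differentiable.

**Lemma S.6.** *At $z=z_s$, $|s|\le1$, the matrix $D$ of (4.1) satisfies*

$$
(\operatorname{Im}z)^2\,\mathbb E\|D\|_F^2\le4\operatorname{Re}\mathbb E\operatorname{Tr}(A_sGA_sG)+\frac{4\kappa}n\,\mathbb E\{\operatorname{Tr}(\Sigma\operatorname{Im}G)\}^2+O(h^{-6}n^{-1/2}r).
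$$

*Proof.* Let $Z_k\equiv G_k(y_ky_k'-\Sigma_k)G_k^\dagger$, a Hermitian matrix. By (4.1) and (S.8),

$$
\mathbb E\|D\|_F^2\le\frac2{n^2}\sum_{k,l}\mathbb E\operatorname{Tr}Z_kZ_l+O(h^{-8}r/n). \tag{S.15}
$$

*Diagonal terms.* By (S.1) and $G_k^\dagger G_k=\operatorname{Im}G_k/\operatorname{Im}z$,

$$
(\operatorname{Im}z)^2\,\mathbb E\operatorname{Tr}Z_k^2\le\kappa\,\mathbb E\{\operatorname{Tr}(\Sigma\operatorname{Im}G_k)\}^2\le2\kappa\,\mathbb E\{\operatorname{Tr}(\Sigma\operatorname{Im}G)\}^2+O(h^{-6}r/n).
$$

The last step uses (S.8) and the fact that $G-G_k$ has rank at most one.

*Cross terms.* Fix $k\ne l$. Put $H\equiv G_{kl}$ and $\rho\equiv a_k'Ha_l$. For $j\in\{k,l\}$, put

$$
f_j\equiv Hy_j,\qquad c_j\equiv(1+a_j'Ha_j)^{-1},\qquad Z_j^0\equiv H(y_jy_j'-\Sigma_j)H^\dagger .
$$

Both $Z_l$ and $Z_l^0$ have mean zero in $y_l$, and $Z_k^0$ does not depend on $y_l$. The same holds with $k$ and $l$ exchanged. Therefore

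$$
\mathbb E\operatorname{Tr}Z_kZ_l=\mathbb E\operatorname{Tr}(Z_k-Z_k^0)(Z_l-Z_l^0).
$$

Since $G_ky_k=f_k-c_l\rho f_l$, we have $Z_k-Z_k^0=-X_k-X_k^\dagger+R_k$, where

$$
X_k\equiv c_l\rho\,f_lf_k^\dagger,\qquad R_k\equiv|c_l\rho|^2f_lf_l^\dagger-(G_k\Sigma_kG_k^\dagger-H\Sigma_kH^\dagger).
$$

Define $X_l$ and $R_l$ symmetrically. We have $|c_j|\le C/h$ and

$$
c_j|f_j|^2=n\,\Phi(a_j'Ha_j)/\operatorname{Im}z . \tag{S.16}
$$

From (S.1), (S.3) and (S.5),

$$
\mathbb E|\rho|^4\lesssim\frac{r^2}{n^4h^4},\qquad\mathbb E|f_k|^4|f_l|^4\lesssim\frac{n^2r^2}{h^8},\qquad\mathbb E|f_k^\dagger f_l|^4\lesssim\frac{r^2}{h^8}.
$$

Recall that $r\lesssim n$. Cauchy–Schwarz gives $\mathbb E\|X_k\|_F^2\lesssim h^{-8}r$. By (S.16), the first part of $R_k$ has Frobenius norm at most $Cnh^{-2}|\rho|^2$. Together with (S.8), this gives $\mathbb E\|R_k\|_F^2\lesssim h^{-8}r/n$. Finally,

$$
\mathbb E|\operatorname{Tr}X_kX_l^\dagger|=\mathbb E\,|c_kc_l|\,|\rho|^2|f_k^\dagger f_l|^2\lesssim h^{-8}r/n .
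$$

It follows that

$$
\mathbb E\operatorname{Tr}Z_kZ_l=2\operatorname{Re}\mathbb E\operatorname{Tr}X_kX_l+O(h^{-8}n^{-1/2}r).
$$

*The leading cross term.* By (S.16),

$$
(\operatorname{Im}z)^2\operatorname{Tr}X_kX_l=\Phi(a_k'Ha_k)\,\Phi(a_l'Ha_l)\,(y_k'Hy_l)^2 .
$$

Lemma S.2 gives $\|\Phi(a_j'Ha_j)-\phi_s(y_j)\|_2\lesssim h^{-4}n^{-1/2}$, and we have $\|(y_k'Hy_l)^2\|_2\lesssim h^{-2}r$. With $A^{(j)}\equiv\mathbb E[\phi_s(y_j)y_jy_j']$, integration over $y_k$ and $y_l$ gives

$$
(\operatorname{Im}z)^2\,\mathbb E\operatorname{Tr}X_kX_l=\mathbb E\operatorname{Tr}(A^{(k)}HA^{(l)}H)+O(h^{-6}n^{-1/2}r).
$$

By (S.2), (S.3) and (S.8), replacing $H$ by $G$ costs $O(h^{-4}n^{-1/2}r)$. Now sum over $k\neq l$ and divide by $n^2$. Adding the terms $n^{-2}\mathbb E\operatorname{Tr}(A^{(k)}GA^{(k)}G)$ costs $O(h^{-2}r/n)$ in total. Since $n^{-1}\sum_kA^{(k)}=A_s$, the lemma follows from (S.15). ∎

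### S.5. Proof of Theorem 4.1

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that is supported in $(-1,1)$ and equals one on $[-1/4,7/8]$. We first show that

$$
\int\chi(s)\,(\operatorname{Im}z_s)^2\,\mathbb E\|D(z_s)\|_F^2\,ds\lesssim h^{-5/6}\log(1/h)\,r . \tag{S.17}
$$

Two elementary bounds are needed. The first follows from (S.4) and holds for $0<\vartheta\le1$. The second follows from the definition of $L$:

$$
\int_{-1}^1\frac{ds}{|\lambda-e^{s+\mathrm i\vartheta}|^2}\le\frac C{\vartheta(1+\lambda)^2},\qquad
\sum_{i,j}\frac{(u_i'\Sigma u_j)^2}{(1+\lambda_i)(1+\lambda_j)}\le L^2r . \tag{S.18}
$$

*The first term of Lemma S.6.* Expanding in the sample eigenbasis and using (S.18) with Cauchy–Schwarz,

$$
\int_{-1}^1\|\Sigma^{1/2}G(e^{s+\mathrm i\vartheta})\Sigma^{1/2}\|_F^2\,ds\le CL^2r/\vartheta . \tag{S.19}
$$

Define

$$
f(s,w)\equiv\chi(s)\operatorname{Tr}\{A_sG(w)A_sG(w)\},\qquad F(\vartheta)\equiv\int f(s,e^{s+\mathrm i\vartheta})\,ds .
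$$

Here $A_s$ does not depend on $\vartheta$. The function $f$ is analytic in $w$ and compactly supported in $s$. Integration by parts therefore gives

$$
\frac{dF}{d\vartheta}=-\mathrm i\int(\partial_1f)(s,e^{s+\mathrm i\vartheta})\,ds ,
$$

where $\partial_1$ acts only on $\chi$ and $A_s$. By (S.2), Lemma S.5 and (S.19),

$$
|dF/d\vartheta|\lesssim h^{-5/6}L^2r/\vartheta,\qquad|F(1)|\lesssim L^2r .
$$

Integrating over $\vartheta\in[h,1]$ yields $\mathbb E|F(h)|\lesssim h^{-5/6}\log(1/h)\,r$.

*The second term of Lemma S.6.* Cauchy–Schwarz gives

$$
\{\operatorname{Tr}(\Sigma\operatorname{Im}G)\}^2\le(\operatorname{Im}\operatorname{Tr}G)\,\Xi_s,\qquad\Xi_s\equiv\sum_i\frac{(u_i'\Sigma u_i)^2\operatorname{Im}z_s}{|\lambda_i-z_s|^2}.
$$

By (S.4) and (S.18), $\Xi_s\le CL^2r/h$ and $\int_{-1}^1\Xi_s\,ds\le CL^2r$. Split $\operatorname{Tr}G$ into its mean and its fluctuation. Lemmas S.2 and S.4 give

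$$
n^{-1}\mathbb E[(\operatorname{Im}\operatorname{Tr}G)\,\Xi_s]\lesssim\mathbb E\Xi_s+h^{-2}n^{-1/2}r .
$$

The integral of this over $[-1,1]$ is $\lesssim r$. The remainder in Lemma S.6 is $\lesssim r$ as well. This proves (S.17).

*Passage to the individual eigenvectors.* Let

$$
d_i(s)\equiv\sum_k|1+q_k(z_s)|^2(u_i'a_k)^2 .
$$

For $\lambda_i\in[1,2]$,

$$
\widehat d_i=d_i(\log\lambda_i),\qquad u_i'D(z_s)u_i=\frac{d_i^*-d_i(s)}{|\lambda_i-z_s|^2}.
$$

Let $0<\varepsilon\le1$ and $|s-\log\lambda_i|\le\varepsilon h$. Then $\chi(s)=1$ and $|\lambda_i-z_s|\le Ch$. By (S.6), the derivative of $\log|1+q_k(z_s)|$ in $s$ is at most $1/\sin h$ in modulus. So $e^{-3\varepsilon}d_i(s)\le\widehat d_i\le e^{3\varepsilon}d_i(s)$, and

$$
(\widehat d_i-d_i^*)^2\le Ch^2(\operatorname{Im}z_s)^2\{u_i'D(z_s)u_i\}^2+C\varepsilon^2(d_i^*)^2 .
$$

Average over these values of $s$ and sum over $i$. By (S.17) and (S.18),

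$$
\mathbb E\sum_{1\le\lambda_i\le2}(\widehat d_i-d_i^*)^2\lesssim\{\varepsilon^{-1}h^{1/6}\log(1/h)+\varepsilon^2\}\,r .
$$

With $\varepsilon=h^{1/18}$, the right-hand side is at most $Ch^{1/9}\log(1/h)\,r\le Ch^{1/10}r$. Choosing $C_0$ large enough completes the proof. ∎

### S.6. Proofs for Section 5

**Proof of Theorem 5.1.** (i) By (S.1), $\operatorname{Var}(\operatorname{Tr}S)\le\kappa(\operatorname{Tr}\Sigma)^2/n$. With probability tending to one, all $\lambda_i$ with $i\in\mathcal I$ therefore lie in

$$
\big[\operatorname{Tr}\Sigma/(2p\log n),\ 2\operatorname{Tr}\Sigma\big].
$$

Cover this range by $O(\log n)$ intervals $[t,2t]$. On each of them $\Lambda=O(\log n)$, so Theorem 4.1 applies for large $n$. Use $\min(\tau_j,t)^2\le t^\gamma\tau_j^{2-\gamma}$, sum over the intervals, and apply Markov's inequality. The powers of $\log n$ are absorbed in passing from $h^{1/10}$ to $h^{1/11}$.

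(ii) By (i), it suffices to treat the $p_0\equiv p-|\mathcal I|$ pooled indices, and we may assume $p_0>0$. Let $\bar\tau\equiv\operatorname{Tr}\Sigma/p$, so that $p\bar\tau^2\le\|\Sigma\|_F^2$. By Lemma S.1 there is a constant $K_1$ such that, with probability tending to one, $0\le d_i^*\le K_1\bar\tau$ for all $i\notin\mathcal I$.

Let $\bar d$ be the mean of these $d_i^*$. All but at most $p\pi_n$ of them share a common value, so

$$
\sum_{i\notin\mathcal I}(d_i^*-\bar d)^2\le K_1^2\,\pi_n\|\Sigma\|_F^2 .
$$

Since $\sum_id_i^*=\operatorname{Tr}\Sigma$, the numerator of $\widehat d_0$ differs from $p_0\bar d$ by at most

$$
\Delta\equiv|\operatorname{Tr}S-\operatorname{Tr}\Sigma|+\sum_{i\in\mathcal I}|\widehat d_i-d_i^*| .
$$

By (i), $\Delta^2=O_P(h^{1/11})\,p\|\Sigma\|_F^2$. The denominator of $\widehat d_0$ differs from $p_0$ only if $p_0<h^{1/22}p$. Hence

$$
p_0(\widehat d_0-\bar d)^2\le\frac{2\Delta^2}{h^{1/22}p}+2h^{1/22}p\,\bar d^{\,2}=O_P(h^{1/22})\|\Sigma\|_F^2 .
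$$

Adding the two contributions proves (ii). ∎

**Proof of Corollary 5.1.** Rescale so that $\operatorname{Tr}\Sigma=n$. Then $\lambda_{\rm cut}\to0$ in probability. Fix $\delta\in(0,1)$, take $s\le1$ from (A3), and put $n_0\equiv\min(n,p-\lceil\delta p\rceil)$.

Let $\mathcal T$ be the set of $k\le n_0$ for which the squared distance from $a_k$ to the span of $a_1,\dots,a_{k-1}$ is at least $s$. By (A1) and (A3), $\mathbb E(n_0-|\mathcal T|)\le\delta p$.

The Gram determinant of $\{a_k:k\in\mathcal T\}$ is at least $s^{|\mathcal T|}$. It is the product of the $|\mathcal T|$ nonzero eigenvalues of $\sum_{k\in\mathcal T}a_ka_k'\preceq S$. Suppose $n_1$ of these are at most $\lambda_{\rm cut}$. Taking logarithms gives

$$
n_1\log(1/\lambda_{\rm cut})\le\operatorname{Tr}S+n\log(1/s),
$$

so $n_1=o_P(n)$.

The matrix $S$ has at most $\min(n,p)$ nonzero eigenvalues, and at least $|\mathcal T|-n_1$ of them exceed $\lambda_{\rm cut}$. Hence $\limsup\mathbb E\pi_n\le2\delta$. As $\delta$ is arbitrary, $\pi_n\to0$ in probability. Now use Theorem 5.1(ii) and (2.1). ∎

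**The sufficient conditions for (A3).** Suppose $|\Pi y_k|^2<s\operatorname{Tr}\Sigma$. Then at least half of the coordinates of $y_k$ in an orthonormal basis of the range of $\Pi$ have square below $2s\bar\tau/\delta$. With bounded densities, Markov's inequality bounds the probability of this by a constant times $\sqrt{s/\delta}$.

If $y_k=\Sigma^{1/2}x_k$, then $|\Pi y_k|^2\ge(\min_j\tau_j)\,|\widetilde\Pi x_k|^2$, where $\widetilde\Pi$ projects onto the range of $\Sigma^{1/2}\Pi$. For independent standardized coordinates with bounded fourth moments, $|\widetilde\Pi x_k|^2$ has mean at least $\delta p$ and variance $O(p)$. Chebyshev's inequality gives (A3) as $p\to\infty$.

### S.7. Proofs for Section 3

**Proof of Proposition 3.1.** Clipping $\varphi_i$ to $[\frac12,\frac32]$ cannot increase the excess loss and bounds it by $p$. So we may assume that the $\varphi_i$ are clipped, and omit the minimum.

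Let $X$ be an $n\times p$ standard Gaussian matrix. Let $T$ be an independent diagonal matrix whose diagonal entries are i.i.d. and uniform on $\{\frac12,\frac32\}$. Write $X=O(X'X)^{1/2}$, where $O$ has orthonormal columns and is independent of $\mathsf W\equiv X'X/n$. Put $B\equiv O'TO$, so that $\frac12I\preceq B\preceq\frac32I$. Consider two experiments.

1. The observations are the rows of $T^{1/2}X$. Then $\Sigma=I$, $\kappa=15/4$, $d_i^*=1$, and $S=\mathsf W^{1/2}B\mathsf W^{1/2}$.
2. Given $B$, the observations are i.i.d. $N(0,B)$. Their sample covariance matrix can be realized as $\widetilde S\equiv B^{1/2}\mathsf WB^{1/2}$. Denote the optimal values by $\tilde d_i$.

The matrices $S$ and $\widetilde S$ have the same eigenvalues. Hence the $\varphi_i$ take the same values in both experiments. Since $\mathbb EB=I$,

$$
\mathbb E\sum_i(\tilde d_i-1)\lambda_i=\mathbb E\operatorname{Tr}(B-I)\widetilde S=\mathbb E\operatorname{Tr}(B-I)^2=\frac14\sum_k\mathbb E(OO')_{kk}^2\ge\frac{p^2}{4n}.
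$$

Also,

$$
\mathbb E\sum_i\lambda_i^2\le\tfrac94\,\mathbb E\operatorname{Tr}\mathsf W^2=\tfrac94\,p\Big(1+\frac{p+1}n\Big)\le\tfrac92\,p .
$$

By Cauchy–Schwarz, $\mathbb E\sum_i(\tilde d_i-1)^2\ge p^3/(72n^2)$. Because $(\varphi_i-1)^2+(\varphi_i-\tilde d_i)^2\ge(\tilde d_i-1)^2/2$, one of the two experiments has expected excess loss at least $p^3/(288n^2)$. If it is the second, the same bound holds for some fixed value of $B$. ∎

**Proof of Proposition 3.2.** Draw independent uniform signs $\sigma_1,\dots,\sigma_{p/2}$, and set $\tau_{2j-1}=1+\sigma_j/2$ and $\tau_{2j}=1-\sigma_j/2$. Given the signs, an observation picks coordinate $j$ with probability $\tau_j/p$. It is $N(0,p)$ in that coordinate and zero elsewhere. Then $\Sigma=\operatorname{Diag}(\tau_1,\dots,\tau_p)$, and

$$
\mathbb E(v'y)^4=3p\sum_j\tau_jv_j^4\le6p\,(v'\Sigma v)^2 .
$$

The matrix $S$ is diagonal, and its nonzero entries are almost surely distinct. So $S^*_{jj}=\tau_j$ for every coordinate $j$ that has been picked.

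Suppose the coordinates $2j-1$ and $2j$ are each picked exactly once. Then $\sigma_j$ is still uniform given the data, and the two diagonal entries contribute at least $1/2$ to the conditional expectation of $\|\widehat\Sigma-S^*\|_F^2$. This event has probability

$$
\tfrac34(1-1/n)(1-2/n)^{n-2}\ge\tfrac38e^{-2}.
$$

Summing over the $p/2$ pairs gives an average risk of at least $\frac3{32}e^{-2}p>p/100$. Some fixed choice of signs attains this bound. ∎
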